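\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}

\title{A short proof that the topological and scattering descriptions of
a quantum pump agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Br\"aunlich, Graf and Ortelli proved that the charge pumped in a cycle by a
gapped Schr\"odinger operator on the line, which is a Chern number, equals
the winding number of the determinant of a reflection matrix. We give a
shorter proof under the same hypotheses. The scattering states, continued to
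complex energy, trivialize the relevant bundle on a torus cut at the Fermi
energy, and the reflection matrix is their transition function. No
eigenvalue crossings are counted and no genericity argument is needed.
\end{abstract}

\section{Introduction}
When the potential felt by a one-dimensional Fermi gas is taken slowly around
a cycle, some charge is moved along the line. If the system is infinite and
its Fermi energy stays in a gap, that charge is a Chern number, as found by
Thouless \cite{Th}. If the potential instead acts on a finite region between
two leads, the charge is given by a formula of B\"uttiker, Thomas and Pr\^etre
\cite{BTP} (see also \cite{B}) involving the scattering matrix. Br\"aunlich,
Graf and Ortelli \cite{BGO} showed that the two answers agree when a long
piece of the first system is used as the second. Their theorem, which extends
\cite{GO}, allows for any number of channels and needs no periodicity in
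space.

The Chern number is that of the bundle of solutions decaying at $x=+\infty$,
over a torus formed by a complex energy contour and by the cycle. In
\cite{BGO} these solutions are normalized by $\psi(0)=1$. This is impossible
whenever a Dirichlet eigenvalue of the half-line meets the Fermi energy, and
the proof is a study of such crossings. They are made isolated and simple by
Sard's theorem and by perturbing the potential. Each one is shown to
contribute the same sign to the Chern number as to the flow through $-1$ of
the eigenvalues of the reflection matrix. A density argument concludes.

Here we require instead that the incoming wave have unit amplitude. One
integration by parts shows that this is possible everywhere on the torus, once
it is cut along the Fermi energy. Going around the contour reverses the wave
number $\sqrt z$ and so exchanges incoming and outgoing waves. The transition
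function across the cut is thus the reflection matrix itself, and the
equality of the two integers reduces to the fundamental theorem of calculus.
The two remaining steps are shortened as well. The limit of a long pump
follows from a single Wronskian, with no estimate on growing solutions. The
current is identified with the curvature by differentiating one operator
identity, with no explicit Green function. We take definitions from
\cite{BGO}, but no results. One assertion made there, about reflection at the
far end of the pump, has to be corrected; this does not affect the charge.

Several ingredients are known. The bundle and its connection are those of
\cite{BGO}, and Wronskians are used to pass to the limit in \cite{GO, BGO}.
That framework is reviewed in terms of Cauchy data in \cite{EGS}. Transition
matrices on a cut torus appear in \cite{GP}, where the lattice bulk-edge
correspondence is proved by way of generic crossings. The lattice result has
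been extended by index theory \cite{Ha} and, for periodic models, by means of
a projection onto decaying solutions, a boundary perturbation and the
Poincar\'e--Hopf theorem \cite{HZ}. Closest to our normalization are
\cite{ASV}, where edge states are counted by the winding of a Cayley
transform of the half-space Green matrix, and \cite{ST}, where that transform
is related to the bulk invariant by $K$-theory and then to a reflection
matrix. See also \cite{FHA} for scattering invariants, and \cite{Bal} for
Cauchy data and Maslov indices in the continuum. Our integration by parts is
the classical one locating the zeros of a Jost function, and the projection of
Section~\ref{section:3} is the Calder\'on projector, built in the usual way
(\cite{Se}; \cite{Gr}, Chapter~11). What we add is the observation that these
tools make the equivalence a direct computation.

Section~\ref{section:2} contains the definitions and the statements, the main
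one being Theorem~\ref{thm:2}. The bundle is constructed in
Section~\ref{section:3} and the proofs are completed in
Section~\ref{section:4}. An appendix, on which they do not depend, adds some
information on pumps of finite length.

\section{Main results}\label{section:2}
Consider on $L^2=L^2(\mathbb{R},\mathbb{C}^n)$ the Hamiltonians
\begin{equation*}
H(s)=-\frac{d^2}{dx^2}+V(x,s)\,,\qquad (s\in S^1=\mathbb{R}/2\pi\mathbb{Z})\,,
\end{equation*}
where $V=V^*$ and $s\mapsto V(\cdot,s)\in L^\infty(\mathbb{R},M_n(\mathbb{C}))$
is $C^1$. Their domain is the Sobolev space
$\mathcal{D}=H^2(\mathbb{R},\mathbb{C}^n)$. We assume throughout that the
Fermi energy $\mu=k^2$, ($k>0$), satisfies
\begin{equation}\label{eq:gap}
\mu\in\rho(H(s))\,,\qquad(s\in S^1)\,.
\end{equation}
For $z\in\rho(H(s))$ the resolvent $G=(H(s)-z)^{-1}$ is an isomorphism
$L^2\to\mathcal{D}$ and, by duality, $\mathcal{D}^*\to L^2$. A family
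depending on $(z,s)$ will be called \emph{smooth} if it is $C^1$ and analytic
in $z$, as $G$ is. Its mixed second derivatives then exist and agree, by
Cauchy's formula. We write $\dot{}=\partial_s$, and $\gamma$ is a contour
running once counterclockwise around the spectrum below $\mu$.

We first define the charge pumped by the infinite system. Fix a point $x_0$,
let $\theta$ be the characteristic function of $x>x_0$, and set
\begin{equation*}
\Gamma u=\binom{u(x_0)}{u'(x_0)}\,,\qquad
\Delta\binom{c_0}{c_1}=-c_0\delta'_{x_0}-c_1\delta_{x_0}\,,
\end{equation*}
so that $\Gamma:\mathcal{D}\to\mathbb{C}^{2n}$ and
$\Delta:\mathbb{C}^{2n}\to\mathcal{D}^*$. The current through $x_0$ is
$I=\I[H,\theta]=\I\Delta\Gamma$. For $K:\mathcal{D}^*\to\mathcal{D}$ the
operator $IK$ has finite rank and trace $\Tr(IK)=\I\tr(\Gamma K\Delta)$. As in
\cite{BGO}, the charge is defined in terms of the first adiabatic correction
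$P_1$ to the Fermi projection:
\begin{equation}\label{eq:QT}
\langle Q_T\rangle=\oint\Tr(IP_1(s))\,ds\,,\qquad
P_1=-\frac{1}{2\pi}\oint_\gamma G\dot G\,dz\,.
\end{equation}

The Chern number involves the differential equations
\begin{equation}\label{eq:ode}
-\psi''+V\psi=z\psi\,,\qquad -\tilde\psi''+\tilde\psi V=z\tilde\psi\,,
\end{equation}
for whose solutions the Wronskian
$W(\tilde\psi,\psi;x)=\tilde\psi(x)\psi'(x)-\tilde\psi'(x)\psi(x)$ is constant
in $x$. Unless marked by a tilde, solutions are those of the first equation.
We say that a solution \emph{decays} at one end of the line if it is
square-integrable there. By the equation it is then in $H^2$ of the half-line,
so that it tends to zero along with its derivative. Hence
\begin{equation}\label{eq:zero}
W(\tilde\psi,\psi)=0\qquad\text{if $\tilde\psi$ and $\psi$ decay at the same end.}
\end{equation}
A \emph{frame} at $(z,s)$ is an $n\times n$ matrix solution $\psi_+$ whose
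columns are a basis of the solutions decaying at $+\infty$. Its \emph{dual}
is the matrix solution $\tilde\psi_-$ which decays at $-\infty$ and has
$W(\tilde\psi_-,\psi_+)=1$. Using locally differentiable frames, put
\begin{gather}
F=\tr\bigl(W(\partial_z\tilde\psi_-,\partial_s\psi_+;x_0)
-W(\partial_s\tilde\psi_-,\partial_z\psi_+;x_0)\bigr)\,,\nonumber\\
C=\frac{\I}{2\pi}\oint_\gamma dz\oint_{S^1}ds\,F(z,s)\,.\label{eq:C}
\end{gather}
We check in Section~\ref{section:3} that frames and duals exist, and that $F$
is independent of the frame and analytic in $z$. The number $C$ is the Chern
number considered in \cite{BGO}.

\begin{thm}\label{thm:1}
Under the assumption (\ref{eq:gap}), $\langle Q_T\rangle=C$.
\end{thm}

We turn to the scattering description and replace $V$ by $V\chi_{[0,L]}$. The
scattering states at energy $\mu$ are the columns of the $n\times 2n$ matrix
solution
\begin{equation}\label{eq:Phi}
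\Phi(x)=\begin{cases}
(1,0)\,\ep{\I kx}+(R_L,T'_L)\,\ep{-\I kx}\,,&(x\le 0)\,,\\
(0,1)\,\ep{-\I kx}+(T_L,R'_L)\,\ep{\I kx}\,,&(x\ge L)\,,
\end{cases}
\end{equation}
which defines the unitary matrix
$S_L(s)=\bigl(\begin{smallmatrix}R_L&T'_L\\T_L&R'_L\end{smallmatrix}\bigr)$.
To a cycle of scattering matrices $S(s)$ one assigns \cite{BTP} the charge
\begin{equation}\label{eq:bpt}
\langle Q_{BPT}\rangle=\frac{1}{2\pi\I}\oint\tr(\dot SS^*P)\,ds\,,\qquad
P=\begin{pmatrix}1&0\\0&0\end{pmatrix}\,.
\end{equation}
If $S$ is block diagonal, it meets the quantization condition of \cite{BGO}.
Then (\ref{eq:bpt}) is the winding number of the determinant of the upper
block, whatever the lower one is.

\begin{thm}\label{thm:2}
Let (\ref{eq:gap}) hold for the untruncated potential.
\begin{enumerate}
\item
There are unitary matrices $R(s)$, of class $C^1$, and $U_L(s)$ such that,
uniformly in $s$,
\begin{equation}\label{eq:limit}
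S_L(s)-\begin{pmatrix}R(s)&0\\0&U_L(s)\end{pmatrix}\to 0\,,
\qquad(L\to\infty)\,.
\end{equation}
In the limit the scattering matrix is thus block diagonal, with
$\langle Q_{BPT}\rangle$ given by the winding number of $\det R$.
\item
For any $x_0$, that winding number equals $C$. Consequently
\begin{equation*}
\langle Q_{BPT}\rangle=\langle Q_T\rangle\,.
\end{equation*}
\end{enumerate}
\end{thm}

\noindent
{\bf Remark.} This is Theorem~2 of \cite{BGO}, except that the lower block is
stated there to have a limit $R'(s)$ too. In general it has none. If $n=1$ and
$V$ is a constant larger than $\mu$, the symmetry $x\mapsto L-x$ gives
$R'_L=\ep{-2\I kL}R_L$, while $R_L\to R\neq0$. Whenever $R'_L$ does converge,
(\ref{eq:limit}) is the statement of \cite{BGO}. The Appendix shows that it
always does along subsequences, and also that the charges (\ref{eq:bpt}) of
the finite pumps converge to $C$.\\

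The reason for (ii) is contained in the next lemma. As $F$ is analytic, we may
take for $\gamma$ the circle with diameter $[-M,\mu]$, where
$M>\sup_s\|V(\cdot,s)\|_\infty$. Cut it at $\mu$ and write $z=\kappa^2$ with
$\Im\kappa\ge0$. Then $\kappa$ runs over an arc $\hat\gamma$ from $k$ to $-k$.
Let
\begin{equation*}
A_\kappa(\psi)=\frac12\Bigl(\psi(0)+\frac{\psi'(0)}{\I\kappa}\Bigr)\,,
\end{equation*}
so that at $x=0$ the function $\psi$ matches the free wave
$A_\kappa(\psi)\ep{\I\kappa x}+A_{-\kappa}(\psi)\ep{-\I\kappa x}$ to first
order. For the real wave number $k$ this gives
\begin{equation}\label{eq:flux}
W(\varphi^*,\psi;0)=2\I k\bigl(A_k(\varphi)^*A_k(\psi)
-A_{-k}(\varphi)^*A_{-k}(\psi)\bigr)\,.
\end{equation}

\begin{lm}\label{mainlm}\mbox{}
\begin{enumerate}
\item
For every $(\kappa,s)\in\hat\gamma\times S^1$ there is a unique frame
$\psi_\kappa$ at $(\kappa^2,s)$ with $A_\kappa(\psi_\kappa)=1$. It is smooth
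in $(\kappa,s)$.
\item
The matrix $R=A_{-k}(\psi_k)$ is unitary, and $\psi_k=\psi_{-k}R$.
\end{enumerate}
\end{lm}

By its definition $R$ is the reflection matrix of the potential
$V\chi_{[0,\infty)}$. It will be the matrix in (\ref{eq:limit}).

\section{A projection onto decaying solutions}\label{section:3}
For $z\in\rho(H(s))$ let $N_\pm\subset\mathbb{C}^{2n}$ consist of the Cauchy
data at $x_0$ of the solutions decaying at $\pm\infty$, and set
\begin{equation*}
E=G\Delta:\mathbb{C}^{2n}\to L^2\,.
\end{equation*}
Subscripts $z$ and $s$ will denote partial derivatives.

\begin{lm}\label{lm:proj}\mbox{}
\begin{enumerate}
\item
$\mathbb{C}^{2n}=N_+\oplus N_-$. The projection $\Pi$ onto $N_+$ along $N_-$
is smooth, has rank $n$, and satisfies
\begin{equation}\label{eq:three}
\theta E=E\Pi\,,\qquad \Gamma G\theta=(1-\Pi)\Gamma G\,,\qquad
\Pi_z=\Gamma GE\,.
\end{equation}
\item
Each frame has a unique dual, which is smooth if the frame is, and
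\begin{equation}\label{eq:F}
F=\tr\bigl(\Pi[\Pi_z,\Pi_s]\bigr)\,.
\end{equation}
\end{enumerate}
\end{lm}
Thus (\ref{eq:C}) is the usual curvature integral for the Chern number of the
bundle with fibers $N_+$ over $\gamma\times S^1$.\\

\noindent
{\bf Proof.} i) Let $u\in L^2$ solve (\ref{eq:ode}) on each side of $x_0$,
with one-sided Cauchy data $\Gamma_\pm u\in N_\pm$. As a distribution,
$(H-z)u=\Delta(\Gamma_+u-\Gamma_-u)$. Hence for any $c\in\mathbb{C}^{2n}$
there is exactly one such $u$ with jump $\Gamma_+u-\Gamma_-u=c$, namely
$u=Ec$. This says that $\mathbb{C}^{2n}=N_+\oplus N_-$ and $\Pi=\Gamma_+E$.
The function $\theta Ec$ is of the same kind and has jump $\Pi c$, which is the
first identity (\ref{eq:three}). The second holds because
$\Gamma G\theta f\in N_-$ and $\Gamma G(1-\theta)f\in N_+$ for $f\in L^2$.

Let $E_0$, $\Pi_0$ be the values at $(z_0,s_0)$, and
$B=z-z_0-V(\cdot,s)+V(\cdot,s_0)$. By the resolvent identity $E-E_0=GBE_0$.
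This has range in $\mathcal{D}$, where $\Gamma_+=\Gamma$, so
$\Pi-\Pi_0=\Gamma GBE_0$. It follows that $E$ and $\Pi$ are smooth and that the
third identity holds.

At $z=\mu$ the non-degenerate form $W(v^*,u;x_0)$ on Cauchy data vanishes on
each of $N_\pm$, by (\ref{eq:zero}). Both dimensions are thus at most $n$, and
hence equal to $n$. Since $\rho(H(s))$ is connected, $\Pi$ has rank $n$
everywhere.\\

\noindent
ii) The row solutions of the second equation (\ref{eq:ode}) decaying at
$-\infty$ are the adjoints of the corresponding column solutions at $\bar z$,
so they form a space of dimension $n$. Take a basis as the rows of
$\tilde\psi_-$, and put
\begin{equation*}
\Psi=\binom{\psi_+(x_0)}{\psi'_+(x_0)}\,,\qquad
\tilde\Psi=\bigl(-\tilde\psi'_-(x_0),\,\tilde\psi_-(x_0)\bigr)\,.
\end{equation*}
The matrix $\tilde\Psi$ has rank $n$ and annihilates $N_-$ by (\ref{eq:zero}),
whence $\ker\tilde\Psi=N_-$. So $W(\tilde\psi_-,\psi_+)=\tilde\Psi\Psi$ is
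invertible, and equals $1$ for exactly one choice of basis. For that choice
$\Pi=\Psi\tilde\Psi$. Locally $\tilde\Psi=(\Lambda\Psi)^{-1}\Lambda\Pi$ with a
suitable constant $n\times2n$ matrix $\Lambda$, which gives smoothness.

Differentiating $\tilde\Psi\Pi=\tilde\Psi$, $\Pi\Psi=\Psi$ and
$\tilde\Psi\Psi=1$ we find
\begin{equation*}
\tr(\Pi\,\Pi_z\Pi_s)=\tr\bigl(\tilde\Psi_z(1-\Pi)\Psi_s\bigr)
=\tr(\tilde\Psi_z\Psi_s)+\tr(\tilde\Psi\Psi_z\tilde\Psi\Psi_s)\,.
\end{equation*}
The last term is symmetric in $z$ and $s$. Since
$F=\tr(\tilde\Psi_z\Psi_s-\tilde\Psi_s\Psi_z)$, this proves (\ref{eq:F}).
\hfill$\blacksquare$

\section{Proofs}\label{section:4}

\noindent
{\bf Proof of Theorem~\ref{thm:1}.} We have $\Tr(IG\dot G)=\I\tr X$ with
$X=\Gamma G\dot E$. Differentiate $\theta E=E\Pi$ with respect to $s$ and
apply $\Gamma G$. By the other two identities (\ref{eq:three}),
\begin{equation*}
(1-\Pi)X-X\Pi=\Pi_z\Pi_s\,.
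\end{equation*}
Multiply by $1-2\Pi$ and take the trace. On the left this yields $\tr X$. On
the right we use $(1-\Pi)\Pi_z=\Pi_z\Pi$, with the result
\begin{equation*}
\tr X=\tr(\Pi\,\Pi_s\Pi_z)-\tr(\Pi\,\Pi_z\Pi_s)=-F\,.
\end{equation*}
Hence the integrands of (\ref{eq:QT}) and (\ref{eq:C}) agree at every $(z,s)$.
\hfill$\blacksquare$\\

\noindent
{\bf Remark.} The definition (\ref{eq:QT}) omits the current carried by the
Fermi projection $P_0=(2\pi\I)^{-1}\oint_\gamma zG^2dz$ itself. That current
vanishes, because $\Tr(IG^2)=\I\tr(\Gamma GE)=\I\,\partial_z\tr\Pi=0$.\\

\noindent
{\bf Proof of Theorem~\ref{thm:2}.} i) Let $\psi_k$ and $R$ be as in
Lemma~\ref{mainlm}. The Wronskian of $\psi_k^*$ and $\Phi$ is constant on
$[0,L]$. By (\ref{eq:flux}),
\begin{equation*}
2\I k\bigl((1,0)-R^*(R_L,T'_L)\bigr)=W(\psi_k^*,\Phi;L)\,.
\end{equation*}
As $S_L$ is unitary, $\Phi(L)$ and $\Phi'(L)$ are bounded uniformly in $L$ and
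$s$. The right side is therefore at most a constant times
$\|\psi_k\|_{H^2(L,\infty)}$, which decreases to $0$. It does so uniformly in
$s$, by Dini's theorem: on $x>0$ we have $\psi_k=E\,\Gamma\psi_k$ (taking
$x_0=0$), which is continuous in $s$ in $L^2$ and hence, by (\ref{eq:ode}), in
$H^2(0,\infty)$. Since $R$ is unitary we obtain $R_L\to R$ and $T'_L\to0$. Then
\begin{equation*}
T_L^*T_L=1-R_L^*R_L\to0\,,\qquad (R'_L)^*R'_L=1-(T'_L)^*T'_L\to1\,,
\end{equation*}
and (\ref{eq:limit}) holds with $U_L$ the unitary factor in the polar
decomposition of $R'_L$.\\

\noindent
ii) We compute $F$ on $\hat\gamma\times S^1$ from the frame $\psi_\kappa$ and
its dual $\tilde\psi_\kappa$. Then $F=\partial_za-\partial_sb$, where
\begin{equation*}
a(\kappa,s)=\tr W(\tilde\psi_\kappa,\partial_s\psi_\kappa;x_0)\,,\qquad
b(\kappa,s)=\tr W(\tilde\psi_\kappa,\partial_z\psi_\kappa;x_0)\,.
\end{equation*}
The term $\partial_sb$ integrates to zero over $S^1$, and $\partial_za$ leaves
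the values of $a$ at the two ends of $\hat\gamma$. There $\psi_k=\psi_{-k}R$
and $\tilde\psi_k=R^{-1}\tilde\psi_{-k}$, so that
$a(k,s)=a(-k,s)+\tr(R^{-1}\dot R)$. Therefore
\begin{equation*}
C=\frac{\I}{2\pi}\oint\bigl(a(-k,s)-a(k,s)\bigr)\,ds
=\frac{1}{2\pi\I}\oint\tr(R^{-1}\dot R)\,ds\,,
\end{equation*}
which is the winding number of $\det R$. The equality of the charges now
follows from Theorem~\ref{thm:1}.
\hfill$\blacksquare$\\

\noindent
{\bf Proof of Lemma~\ref{mainlm}.} i) Let $\psi_+$ be any frame. If
$A_\kappa(\psi_+)$ were singular, there would be a solution $u\neq0$, decaying
at $+\infty$, with $u'(0)=-\I\kappa u(0)$ and hence with $u(0)\ne0$. An
integration by parts gives, in $L^2(0,\infty)$,
\begin{equation*}
\kappa^2\|u\|^2+\I\kappa|u(0)|^2=\|u'\|^2+(u,Vu)\,.
\end{equation*}
The right side is real and larger than $-M\|u\|^2$. The imaginary part of the
left side is $\Re\kappa\,\bigl(2\Im\kappa\,\|u\|^2+|u(0)|^2\bigr)$, which
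forces $\Re\kappa=0$, that is $\kappa=\I\sqrt M$. But then the left side is
smaller than $-M\|u\|^2$, a contradiction. So
$\psi_\kappa=\psi_+A_\kappa(\psi_+)^{-1}$ is the unique frame required.

For smoothness, let $\Psi_0$ be the Cauchy data at $x=0$ of a frame at a given
point $(z_0,s_0)$. Near that point choose for $\psi_+$ the solution with data
$\Pi(z,s)\Psi_0$, where $\Pi$ refers to $x_0=0$. Then the data of
$\psi_\kappa$ are smooth at $x=0$, and hence at any $x$, by the dependence of
a linear differential equation on parameters.\\

\noindent
ii) By (\ref{eq:zero}) and (\ref{eq:flux}),
$0=W(\psi_k^*,\psi_k)=2\I k(1-R^*R)$. Both $\psi_k$ and $\psi_{-k}$ are frames
at $(\mu,s)$, so $\psi_k=\psi_{-k}Z$ for some matrix $Z$. Applying $A_{-k}$
gives $Z=R$.
\hfill$\blacksquare$

\appendix

\section{Pumps of finite length}
In Theorem~\ref{thm:2}, as in \cite{BGO}, the limit $L\to\infty$ is taken
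before the charge (\ref{eq:bpt}) is computed. We show that the order does not
matter, and we return to the block $R'_L$. Both points rest on the bound
\begin{equation}\label{eq:bound}
\sup_{L,s}\|\dot S_L(s)\|<\infty\,.
\end{equation}

\noindent
{\bf Proof.} On $[0,L]$ the derivative of $W(\Phi^*,\dot\Phi;x)$ is
$\Phi^*\dot V\Phi$. With (\ref{eq:Phi}) this gives the familiar formula
\begin{equation*}
2\I k\,S_L^*\dot S_L=\int_0^L\Phi^*\dot V\Phi\,dx\,.
\end{equation*}
It remains to bound $f=\chi_{[0,L]}\varphi$ in $L^2$, for each column
$\varphi$ of $\Phi$. Let $v=G(\mu,s)f$, with $G$ the resolvent of the
untruncated Hamiltonian. The Cauchy data of $\varphi$ at $0$ and $L$ are
uniformly bounded, so that
\begin{equation*}
\|f\|^2=W(\varphi^*,v;0)-W(\varphi^*,v;L)\le c\|v\|_{\mathcal{D}}\le c'\|f\|\,,
\end{equation*}
with $c$, $c'$ independent of $L$ and $s$.\hfill$\blacksquare$\\

Let $Y_L=(R_L,T'_L)$ and $Y=(R,0)$. Then
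$\tr(\dot S_LS_L^*P)=\tr(\dot Y_LY_L^*)$, and by (\ref{eq:limit}) and
(\ref{eq:bound})
\begin{equation*}
\oint\tr(\dot Y_LY_L^*-\dot YY^*)\,ds
=\oint\tr\bigl(\dot Y_L(Y_L-Y)^*-(Y_L-Y)\dot Y^*\bigr)\,ds\to0\,.
\end{equation*}
The charge (\ref{eq:bpt}) of $S_L$ thus converges to $C$. Moreover, by
(\ref{eq:bound}) and the Arzel\`a--Ascoli theorem, every sequence of lengths
tending to infinity has a subsequence along which
\begin{equation*}
S_L(s)\to\begin{pmatrix}R(s)&0\\0&R'(s)\end{pmatrix}
\end{equation*}
uniformly in $s$, with $R'(s)$ unitary and Lipschitz.

Subsequences are needed even if phases in the right lead are referred to the
point $x=L$. Let $n=1$ and $V=\mu+q(x)^2$, where $q$ alternates between the
values $1$ and $2$ on intervals whose lengths tend to infinity as
$x\to+\infty$. Let $y=\varphi'/\varphi$ for the wave $\varphi$ incident from
the right, so that $y(0)=-\I k$. Within each interval $w=(y-q)/(y+q)$ obeys
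$w'=-2qw$, and $|w|\le1$ is equivalent to $\Re y\ge0$ for either value of $q$.
Hence $y(L)$ accumulates both at $1$ and at $2$, and
$\ep{2\I kL}R'_L=(\I k+y(L))/(\I k-y(L))$ has no limit.

\end{document}
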